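\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\title{Hall-Littlewood polynomials at negative parameter and a counterexample to a Schur positivity conjecture of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley conjectured that the Hall-Littlewood polynomial $P_\lambda(-t)$ is Schur positive whenever consecutive parts of $\lambda$ differ by at least two. We show that this fails in $n$ variables for every $n\geq 10$, and that the negative coefficients become exponentially large. The proof uses a recursion for constant terms which can be checked by hand. The same recursion shows that for the doubled staircase the conjecture does hold in any fixed number of top degrees once $n$ is large.
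\end{abstract}

\section{Introduction}

Let $\Phi$ be a reduced root system with weight lattice $X$, Weyl group $W$, positive roots $\Phi^+$ and simple roots $\Delta$. We write $x^\gamma$ for the element of the group algebra $\IZ[X]$ belonging to $\gamma\in X$. For dominant $\mu$ let $s_\mu$ be the character of the irreducible module $V(\mu)$. For a regular dominant weight $\lambda$ the Hall-Littlewood polynomial is
\begin{equation}\label{eq:def}
P_\lambda(\tau)=\sum_{w\in W} w\Big(x^\lambda\prod_{\alpha\in\Phi^+}\frac{1-\tau x^{-\alpha}}{1-x^{-\alpha}}\Big).
\end{equation}
Define $c_{\lambda\mu}(t)\in\IZ[t]$ by
\[
P_\lambda(-t)=\sum_\mu c_{\lambda\mu}(t)\,s_\mu .
\]
We call $P_\lambda(-t)$ \emph{Schur positive} if all $c_{\lambda\mu}(t)$ lie in $\IN[t]$.

Our main case is $GL_n$. Here $X=\IZ^n$, the positive roots are $\varepsilon_i-\varepsilon_j$ for $i<j$, and $P_\lambda$ and $s_\mu$ are the usual polynomials in $x_1,\dots,x_n$ of \cite{Mac}. Put $\delta=(n-1,\dots,1,0)$ and $N=\binom n2$. Up to the sign of the variable, the $c_{\lambda\mu}$ are entries of the inverse Kostka-Foulkes matrix, for which Carbonara \cite{Car} gave a signed formula.

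Two specializations are Schur positive for classical reasons: $P_\lambda(0)=s_\lambda$ and $P_\lambda(-1)=s_\delta s_{\lambda-\delta}$ (see \cite[III.8]{Mac}). Makhlin conjectured that $P_\lambda(-t)$ has nonnegative coefficients in the monomial basis as soon as consecutive parts of $\lambda$ differ by at least $2$. In response, Stanley conjectured that under the same hypothesis $P_\lambda(-t)$ is Schur positive \cite{MO}. We follow the account of these conjectures in the recent paper of Bhattacharya, Dai, Hou and Tong \cite[\S1.3]{BDHT}. That paper treats the transition between Hall-Littlewood bases with two different parameters, and gives among other things a tableau formula for hook shapes.

The hypothesis has to be imposed on all $n-1$ differences $\lambda_i-\lambda_{i+1}$, where $n$ is the number of variables. Otherwise both statements fail for a trivial reason, see remark~\ref{re:reading}. In section~\ref{sec:counter} we prove that Stanley's conjecture is false even in this restricted form.

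\begin{theorem}\label{th:main}
Let $n=10$ and
\[
\lambda=(20,18,16,14,12,10,8,6,4,2),\qquad \mu=(12,12,11,11,11,11,11,11,10,10).
\]
Then
\[
c_{\lambda\mu}(t)=6t^{33}+12t^{34}-2t^{35}+5t^{36}+4t^{37}+3t^{38}+2t^{39}+2t^{40}+2t^{41}+t^{42}.
\]
\end{theorem}

Since $\lambda$ and $\mu$ have ten parts, the same coefficient occurs in any larger number of variables, and in the ring of symmetric functions. By restriction to Levi subsystems we also get

\begin{corollary}\label{co:levi}
Let $\lambda$ be regular dominant. Suppose that $\langle\lambda,\alpha^\vee\rangle=2$ for all $\alpha$ in a subset of $\Delta$ of type $A_9$. Then $P_\lambda(-t)$ is not Schur positive. In particular this applies to $\lambda=2\delta$ for $GL_n$ with $n\geq10$, and to the sum of the positive roots in types $B_l$, $C_l$ and $D_l$ with $l\geq 10$.
\end{corollary}

Theorem~\ref{th:main} is one member of a family of coefficients which we compute completely. For $n\geq4$ let $\mu_n=(1,1,0,\dots,0,-1,-1)\in\IZ^n$ and define $m_n(t)$ by
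\[
c_{2\delta,\;(n-1,\dots,n-1)+\mu_n}(t)=t^N m_n(t^{-1}).
\]

\begin{theorem}\label{th:family}
With the initial values $m_2=-t$ and $m_3=0$ one has, for $n\geq4$,
\begin{equation}\label{eq:rec}
m_n=t\,m_{n-1}+t^2(t-1)\,m_{n-2}+t^3(1+t+\dots+t^{n-3}).
\end{equation}
The sum of all coefficients of $m_n$ is $n(n-3)/2$. There is a constant $c>0$ such that for all large $n$ the sum of the negative coefficients of $m_n$ is at most $-c\,2^{n/2}$.
\end{theorem}

In the other direction, the negative terms move away from the top degree as $n$ grows. In section~\ref{sec:stable} we prove the following, together with an explicit formula in terms of Kronecker coefficients (theorem~\ref{th:stableformula}).

\begin{theorem}\label{th:stable}
For every $p\geq0$ there is an $n_0$ such that for $n\geq n_0$ the coefficient of $t^{N-p}$ in $P_{2\delta}(-t)$ is Schur positive.
\end{theorem}

The explicit formula is an analog of Stanley's stable formulas for the symmetric and exterior powers of the adjoint representation \cite{Sta}.

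In section~\ref{sec:negative} we expand $P_\lambda(-t)$ as a sum over sets of positive roots and reduce to Levi subsystems. In section~\ref{sec:ct} we write the coefficients of $P_{2\delta}(-t)$ as constant terms and remove one variable at a time. This is the familiar vertex operator technique of Bernstein and Jing (see \cite[I.5]{Mac} and \cite{Jing}), applied to a different kernel. In degree two it gives a $2\times2$ transfer matrix. Its spectral radius is $1$ at $t=1$, but is larger than $1$ at other points of the unit circle, and this is what rules out positivity. Section~\ref{sec:geometry} translates the results into statements on polyvector fields on flag varieties.

We do not settle Makhlin's monomial conjecture in its restricted form. We also do not decide whether differences at least $3$ force Schur positivity, and we do not claim that $10$ is the smallest possible number of variables.

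\section{Hall-Littlewood polynomials at negative parameter}\label{sec:negative}

In this section we collect the general facts on the coefficients $c_{\lambda\mu}$ which we need. For arbitrary $\gamma\in X$ put
\[
\chi(\gamma)=\sum_{w\in W}w\Big(x^\gamma\prod_{\alpha\in\Phi^+}(1-x^{-\alpha})^{-1}\Big).
\]
Let $\rho$ be half the sum of the positive roots. By Weyl's formula, $\chi(\gamma)=\operatorname{sgn}(w)s_\mu$ if $\gamma+\rho=w(\mu+\rho)$ with $\mu$ dominant, and $\chi(\gamma)=0$ if $\gamma+\rho$ is singular. For $GL_n$ one may use $\delta$ in place of $\rho$.

For $S\subset\Phi^+$ let $\Sigma S$ be the sum of its elements. Multiplying out the numerator in \eqref{eq:def} gives
\begin{equation}\label{eq:subsets}
P_\lambda(-t)=\sum_{S\subset\Phi^+}t^{|S|}\chi(\lambda-\Sigma S).
\end{equation}

\begin{remark}
For $GL_n$ and a simple root $\alpha$ we have $\langle\Sigma S,\alpha^\vee\rangle\leq n$. So if all differences $\lambda_i-\lambda_{i+1}$ are at least $n-1$, then $\lambda-\Sigma S+\delta$ is always weakly decreasing. In this case \eqref{eq:subsets} is Schur positive term by term. Stanley's conjecture asserts that the bound $n-1$ can be replaced by $2$.
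\end{remark}

\begin{remark}\label{re:reading}
By Macdonald's tableau formula \cite[III.5]{Mac}, the coefficient of $x_1x_2x_3x_4$ in $P_{(3,1)}(\tau)$ is $(1-\tau)^2(3+\tau)$. At $\tau=-t$ this is $3+5t+t^2-t^3$. So it is not enough to impose the hypothesis on the nonzero parts and to allow arbitrarily many variables.
\end{remark}

Let $I\subset\Delta$, with root subsystem $\Phi_I$ and Weyl group $W_I$. We mark the objects attached to $\Phi_I$ by a superscript $I$. The following restriction property is standard. We include a proof for completeness.

\begin{lemma}\label{le:levi}
Let $\lambda$ be regular dominant and let $\mu\in\lambda-\IN I$ be dominant for $\Phi_I$. Then $\mu$ is dominant and $c_{\lambda\mu}=c^I_{\lambda\mu}$.
\end{lemma}

\begin{proof}
Subtracting elements of $I$ does not decrease the pairing with the other simple coroots, so $\mu$ is dominant.

Expand the summand of \eqref{eq:def} belonging to $w$ as $x^{w\lambda}$ times a power series in the $x^{-\alpha}$ with $\alpha\in\Phi^+$. For the factors with $w\alpha<0$ we use
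\[
\frac{1-\tau x^{-w\alpha}}{1-x^{-w\alpha}}=\frac{\tau-x^{w\alpha}}{1-x^{w\alpha}}.
\]
All exponents then lie in $\lambda-\IN\Delta$. Let $\res$ be the operation which keeps the monomials with exponent in $\lambda-\IN I$.

Since $\lambda$ is regular, $w\lambda\in\lambda-\IN I$ only for $w\in W_I$. These elements permute $\Phi^+\setminus\Phi_I$, and the factors belonging to such roots contribute only their constant term $1$ under $\res$. Hence $\res P_\lambda=P^I_\lambda$.

For dominant $\nu\leq\lambda$ we have $\res s_\nu=s^I_\nu$ if $\nu\in\lambda-\IN I$, and $\res s_\nu=0$ otherwise. The $s^I_\nu$ are linearly independent, so the claim follows.
\end{proof}

\section{Constant terms}\label{sec:ct}

From now on we work with $GL_n$. The sum of all positive roots is $2\delta-(n-1,\dots,n-1)$. So replacing $S$ by its complement in \eqref{eq:subsets} gives
\begin{equation}\label{eq:complement}
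P_{2\delta}(-t)=(x_1\cdots x_n)^{n-1}\sum_{S\subset\Phi^+}t^{N-|S|}\chi(\Sigma S).
\end{equation}

\begin{definition}
For dominant $\mu\in\IZ^n$ define $M_\mu(t)$ by
\[
\sum_{S\subset\Phi^+}t^{|S|}\chi(\Sigma S)=\sum_\mu M_\mu(t)\,s_\mu .
\]
For a Laurent polynomial $F$ in $x_1,\dots,x_n$ put
\[
E_n(F)=\CT\Big[F\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big)\Big(1+t\frac{x_j}{x_i}\Big)\Big],
\]
where $\CT$ denotes the constant term in $x_1,\dots,x_n$.
\end{definition}

By \eqref{eq:complement} we have $c_{2\delta,(n-1,\dots,n-1)+\mu}(t)=t^NM_\mu(t^{-1})$. In particular $m_n=M_{\mu_n}$.

\begin{lemma}\label{le:ct}
We have $M_\mu(t)=E_n(s_\mu)$.
\end{lemma}

\begin{proof}
The coefficient of $s_\mu$ in $\chi(\gamma)$ is the coefficient of $x^{\gamma+\delta}$ in
\[
\sum_{w\in W}\operatorname{sgn}(w)x^{w(\mu+\delta)}=s_\mu\,x^\delta\prod_{i<j}(1-x_j/x_i).
\]
So it equals $\CT\big[x^{-\gamma}s_\mu\prod_{i<j}(1-x_j/x_i)\big]$. Now put $\gamma=\Sigma S$ and use
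\[
\sum_{S\subset\Phi^+}t^{|S|}x^{-\Sigma S}=\prod_{i<j}(1+tx_j/x_i).\qedhere
\]
\end{proof}

Let $\Lambda=\bigoplus_d\Lambda^d$ be the ring of symmetric functions over $\IZ[t]$, with elementary and complete symmetric functions $e_k$ and $h_k$. For $f,g\in\Lambda$ put
\[
\langle f,g\rangle_n=E_n\big(f(x_1,\dots,x_n)\,g(x_1^{-1},\dots,x_n^{-1})\big).
\]
For $n=0$ this means the product of the constant terms of $f$ and $g$. Note that $\langle1,1\rangle_n=1$ for all $n$.

The skewing operators $h_a^\perp$ are characterized by
\[
f(x_1,\dots,x_n)=\sum_{a\geq0}x_n^a\,(h_a^\perp f)(x_1,\dots,x_{n-1}).
\]
Define $\kappa_k\in\Lambda^k$ and operators $V_a:\Lambda^d\to\Lambda^{d-a}$ by
\[
\sum_{k\geq0}\kappa_k(y)z^k=\prod_i(1-zy_i)(1+tzy_i),\qquad V_ag=\sum_{k\geq0}\kappa_k\cdot h^\perp_{a+k}g .
\]

\begin{lemma}\label{le:recursion}
For $n\geq1$ we have $\langle f,g\rangle_n=\sum_{a\geq0}\langle h_a^\perp f,V_ag\rangle_{n-1}$.
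\end{lemma}

\begin{proof}
Write $x'=(x_1,\dots,x_{n-1})$. In the definition of $\langle f,g\rangle_n$, the factors which involve $x_n$ are
\[
\sum_a x_n^a(h_a^\perp f)(x'),\qquad \sum_b x_n^{-b}(h_b^\perp g)(x'^{-1}),\qquad \sum_k x_n^k\kappa_k(x'^{-1}).
\]
Taking the constant term in $x_n$ imposes $b=a+k$. The remaining factors form the kernel of $E_{n-1}$.
\end{proof}

\section{The counterexample}\label{sec:counter}

In this section we apply lemma~\ref{le:recursion} in degrees one and two. Since
\[
(1-zy)(1+tzy)=1+(t-1)zy-tz^2y^2
\]
and $\sum_i y_i^2=h_2-e_2$, we have
\[
\kappa_1=(t-1)e_1,\qquad \kappa_2=(t-1)^2e_2-t(h_2-e_2)=(t^2-t+1)e_2-th_2 .
\]
Moreover $h_1^\perp e_2=h_1^\perp h_2=e_1$, $h_2^\perp e_2=0$, $h_2^\perp h_2=1$ and $e_1^2=e_2+h_2$. This gives
\begin{align*}
V_0e_1&=e_1+\kappa_1=te_1, & V_1e_1&=1,\\
V_0e_2&=e_2+\kappa_1e_1=te_2+(t-1)h_2, & V_1e_2&=e_1,\\
V_0h_2&=h_2+\kappa_1e_1+\kappa_2=t^2e_2, & V_1h_2&=e_1+\kappa_1=te_1 .
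\end{align*}

Put
\[
a_n=\langle e_1,e_1\rangle_n,\qquad u_n=\langle e_2,h_2\rangle_n,\qquad v_n=\langle e_2,e_2\rangle_n .
\]
All three vanish for $n=0$. By lemma~\ref{le:recursion}, for $n\geq1$,
\begin{equation}\label{eq:system}
\begin{aligned}
a_n&=t\,a_{n-1}+1,\\
u_n&=t^2v_{n-1}+t\,a_{n-1},\\
v_n&=t\,v_{n-1}+(t-1)u_{n-1}+a_{n-1}.
\end{aligned}
\end{equation}
In particular $a_n=1+t+\dots+t^{n-1}$.

\begin{lemma}\label{le:mrec}
For $n\geq4$ we have $m_n=v_n-a_n$, and these polynomials satisfy \eqref{eq:rec}.
\end{lemma}

\begin{proof}
Let $\theta=(1,0,\dots,0,-1)$. For $n\geq4$ the Pieri rule gives
\[
e_2(x)e_2(x^{-1})=s_{\mu_n}+s_\theta+1,\qquad e_1(x)e_1(x^{-1})=s_\theta+1 .
\]
So $m_n=v_n-a_n$ by lemma~\ref{le:ct}.

Use this equation to define $m_n$ also for $0\leq n\leq3$. Eliminating $u_{n-1}$ from \eqref{eq:system} gives, for $n\geq2$,
\[
v_n=t\,v_{n-1}+t^2(t-1)v_{n-2}+t(t-1)a_{n-2}+a_{n-1}.
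\]
Substitute $v_j=m_j+a_j$ and use $ta_{n-1}-a_n=-1$ and $a_{n-1}-1=ta_{n-2}$. The result is
\[
m_n=t\,m_{n-1}+t^2(t-1)m_{n-2}+t^3a_{n-2}\qquad(n\geq2).
\]
From $m_0=0$ and $m_1=-1$ we get $m_2=-t$ and $m_3=0$, as required.
\end{proof}

The recursion \eqref{eq:rec} yields the following coefficients of $m_n$. Empty entries are zero.
\[
\begin{array}{c|rrrrrrrrrr}
n&t^3&t^4&t^5&t^6&t^7&t^8&t^9&t^{10}&t^{11}&t^{12}\\\hline
4&2\\
5&1&3&1\\
6&1&2&2&4\\
7&1&2&2&1&7&1\\
8&1&2&2&2&2&6&5\\
9&1&2&2&2&3&4&1&11&1\\
10&1&2&2&2&3&4&5&-2&12&6
\end{array}
\]
Writing $[t^j]$ for the coefficient of $t^j$, the decisive entry is
\[
[t^{10}]m_{10}=[t^9]m_9+[t^7]m_8-[t^8]m_8+1=1+2-6+1=-2 .
\]

\begin{proof}[Proof of theorem~\ref{th:main}]
We have $\lambda=2\delta+(2,\dots,2)$ and $\mu=(11,\dots,11)+\mu_{10}$. Adding $(2,\dots,2)$ to the index multiplies both $P_\lambda$ and $s_\mu$ by $(x_1\cdots x_{10})^2$. Hence $c_{\lambda\mu}(t)=t^{45}m_{10}(t^{-1})$, and the last row of the table gives the claim.
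\end{proof}

\begin{proof}[Proof of corollary~\ref{co:levi}]
Let $I\subset\Delta$ be the subset of type $A_9$. The polynomial $c^I_{\lambda\mu}$ depends only on the pairings of $\lambda$ with the coroots of $I$ and on the difference $\lambda-\mu\in\IN I$. Choose this difference as in theorem~\ref{th:main}. Then $c^I_{\lambda\mu}$ is the polynomial displayed there, and lemma~\ref{le:levi} applies.
\end{proof}

\section{Growth of the negative coefficients}

We now finish the proof of theorem~\ref{th:family} by evaluating \eqref{eq:rec} at two points of the unit circle.

At $t=1$ the recursion reads $m_n(1)=m_{n-1}(1)+n-2$. Since $m_3=0$ we get $m_n(1)=n(n-3)/2$.

Now let $t=\ii=\sqrt{-1}$. Put $\omega=\ii-1$ and $d_n=m_n(\ii)-m_{n-1}(\ii)$. Then \eqref{eq:rec} becomes
\[
d_n=\omega\,d_{n-1}-\ii\,a_{n-2}(\ii).
\]
Here $|\omega|=\sqrt2$. Also $a_j(\ii)\in\{0,1,1+\ii,\ii\}$, so $|a_j(\ii)|\leq\sqrt2$. The table gives $m_5(\ii)=3$ and $m_6(\ii)=-2+\ii$, so $d_6=-5+\ii$. For $n\geq6$ we obtain
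\[
\omega^{6-n}d_n=d_6-\ii\sum_{k=1}^{n-6}\omega^{-k}a_{k+4}(\ii).
\]

The series on the right converges, and its absolute value is at most
\[
\sqrt2\sum_{k\geq1}2^{-k/2}=2+\sqrt2<|d_6| .
\]
So the right hand side has a nonzero limit, which it approaches with error $O(2^{-n/2})$. Thus $d_n=C'\omega^n+O(1)$ with $C'\neq0$. Summing over $n$ gives
\[
m_n(\ii)=C\omega^n+O(n)\qquad\text{with }C\neq0 .
\]

Write $m_n=m_n^+-m_n^-$, where $m_n^\pm\in\IN[t]$ have no monomial in common. Then
\[
|m_n(\ii)|\leq m_n^+(1)+m_n^-(1)=m_n(1)+2m_n^-(1),
\]
and therefore
\begin{equation}\label{eq:growth}
m_n^-(1)\geq\tfrac12|C|\,2^{n/2}-O(n^2).
\end{equation}
Together with lemma~\ref{le:mrec} this proves theorem~\ref{th:family}. The argument uses the table only for $n\leq6$. So it disproves the conjecture independently of the computation for $n=10$.

\section{The stable range}\label{sec:stable}

In this section we let $n$ tend to infinity in lemma~\ref{le:recursion} and prove theorem~\ref{th:stable}.

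For partitions $\alpha,\beta$ with $|\alpha|=|\beta|$ and $n\geq\ell(\alpha)+\ell(\beta)$ put
\[
[\alpha,\beta]=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\in\IZ^n .
\]
Every dominant weight with coordinate sum zero has this form. We write $g_{\alpha\beta\gamma}\in\IN$ for the Kronecker coefficients and $\gamma'$ for the conjugate of a partition $\gamma$.

\begin{theorem}\label{th:stableformula}
For fixed $\alpha,\beta$ we have, in the $t$-adic topology,
\[
\lim_{n\to\infty}M_{[\alpha,\beta]}(t)=\sum_\gamma g_{\alpha\beta\gamma}\sum_{\eta\subset\gamma}s_\eta(t^2,t^4,t^6,\dots)\,s_{\gamma'/\eta'}(t,t^3,t^5,\dots).
\]
In particular the limit lies in $\IN[[t]]$.
\end{theorem}

We use plethystic notation, with $\Omega[Y]=\sum_kh_k[Y]$. We regard $\tau=-t$ as a single letter, so that $p_k[\tau]=\tau^k$ for the power sums $p_k$.

\begin{lemma}\label{le:nilpotent}
For $d\geq1$ we have $V_0^d\Lambda^d\subset t\Lambda^d$.
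\end{lemma}

\begin{proof}
Put $t=0$. Then $(V_0g)[Y]=\CT_z\big[\Omega[-zY]\,g[Y+z^{-1}]\big]$. Let $Z=z_1+\dots+z_d$ and $\bar Z=z_1^{-1}+\dots+z_d^{-1}$. Iterating gives
\[
(V_0^dg)[Y]=\CT\Big[\prod_{i<j}(1-z_j/z_i)\;\Omega[-ZY]\;g[Y+\bar Z]\Big].
\]
Expand
\[
\Omega[-ZY]=\sum_\gamma s_\gamma[Z]s_\gamma[-Y],\qquad g[Y+\bar Z]=\sum_\eta s_\eta[\bar Z](s_\eta^\perp g)[Y].
\]
For $g\in\Lambda^d$ only $|\eta|\leq d$ occurs, so $\ell(\eta)\leq d$.

By lemma~\ref{le:ct} at $t=0$, the functional $\CT\big[\prod_{i<j}(1-z_j/z_i)\,\cdot\,\big]$ extracts the multiplicity of the trivial character. On $s_\gamma[Z]s_\eta[\bar Z]$ it therefore takes the value $1$ if $\gamma=\eta$, and $0$ otherwise. Hence
\[
(V_0^dg)[Y]=\sum_\eta s_\eta[-Y](s_\eta^\perp g)[Y]=g[Y-Y]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:stableformula}]
Let
\[
G_n(A,B)=\sum_{\alpha,\beta}\langle s_\alpha,s_\beta\rangle_n\,s_\alpha[A]s_\beta[B]=E_n\Big(\Omega\Big[A\sum_ix_i+B\sum_ix_i^{-1}\Big]\Big).
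\]
The factors of the kernel which involve $z=x_n$ have product $\Omega\big[-(1+\tau)z\sum_{i<n}x_i^{-1}\big]$. So lemma~\ref{le:recursion} takes the form
\[
G_n(A,B)=\CT_z\Big[\Omega[Az+Bz^{-1}]\;G_{n-1}\big(A,B-(1+\tau)z\big)\Big].
\]
Put $G_\infty(A,B)=\Omega[AB/(1+\tau)]$, with coefficients in $\IZ[[t]]$. Then
\[
G_\infty(A,B-(1+\tau)z)=G_\infty(A,B)\,\Omega[-Az],\qquad \CT_z\Omega[Bz^{-1}]=1 .
\]
So $G_\infty$ is a fixed point of the recursion. Let $\langle\cdot,\cdot\rangle_\infty$ be the corresponding bilinear form and put $D_n=\langle\cdot,\cdot\rangle_n-\langle\cdot,\cdot\rangle_\infty$. For $f,g\in\Lambda^d$ we get
\[
D_n(f,g)=D_{n-1}(f,V_0g)+\sum_{a\geq1}D_{n-1}(h_a^\perp f,V_ag).
\]

We show by induction on $d$ that $D_n\to0$ on $\Lambda^d\times\Lambda^d$. For $d=0$ we have $D_n=0$. Let $d\geq1$ and fix $r$. By induction, the sum over $a\geq1$ is divisible by $t^r$ for all $f,g$ once $n$ is large. For such $n$,
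\[
D_{n+d}(f,g)\equiv D_n(f,V_0^dg)\pmod{t^r}.
\]
By lemma~\ref{le:nilpotent} we gain a factor $t$ every $d$ steps, so $D_n$ is eventually divisible by $t^r$. Thus $G_n\to G_\infty$ coefficientwise.

By Koike's formula \cite{Koi}, for $n\geq\ell(\alpha)+\ell(\beta)$ one has
\[
s_{[\alpha,\beta]}(x)=\sum_\gamma(-1)^{|\gamma|}s_{\alpha/\gamma}(x)\,s_{\beta/\gamma'}(x^{-1}).
\]
Together with lemma~\ref{le:ct} this shows that $M_{[\alpha,\beta]}$ is the coefficient of $s_\alpha[A]s_\beta[B]$ in $\Omega[-AB]\,G_n(A,B)$. The limit of this series is $\Omega[ABU]$, where
\[
U=\frac1{1+\tau}-1=(\tau^2+\tau^4+\cdots)-(\tau+\tau^3+\cdots).
\]
The coefficient in question is $\sum_\gamma g_{\alpha\beta\gamma}s_\gamma[U]$. Finally
\[
s_\gamma[U]=\sum_{\eta\subset\gamma}s_\eta(\tau^2,\tau^4,\dots)\,(-1)^{|\gamma|-|\eta|}s_{\gamma'/\eta'}(\tau,\tau^3,\dots).
\]
The sign disappears when we substitute $\tau=-t$.
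\end{proof}

\begin{proof}[Proof of theorem~\ref{th:stable}]
Put $\|\gamma\|=\sum_i|\gamma_i|$. If $\gamma_{i+1}=\gamma_i+1$, then $\chi(\gamma)=0$. If $\gamma_{i+1}\geq\gamma_i+2$, then replacing $(\gamma_i,\gamma_{i+1})$ by $(\gamma_{i+1}-1,\gamma_i+1)$ changes the sign of $\chi(\gamma)$ and does not increase $\|\gamma\|$. Repeating these steps ends in $0$ or in a dominant weight.

For $|S|=p$ we have $\|\Sigma S\|\leq2p$. So $\chi(\Sigma S)$ is either zero or $\pm s_{[\alpha,\beta]}$ with $|\alpha|=|\beta|\leq p$. There are only finitely many such pairs, independently of $n$. For each of them $[t^p]M_{[\alpha,\beta]}\geq0$ for large $n$ by theorem~\ref{th:stableformula}. Now apply \eqref{eq:complement}.
\end{proof}

\begin{example}
For $\alpha=\beta=(1,1)$ only $\gamma=(2)$ contributes, and we get
\[
\lim_{n\to\infty}m_n=t^3+2t^4+2t^5+2t^6+3t^7+4t^8+4t^9+4t^{10}+\cdots .
\]
This agrees with the last row of the table up to the term $t^8$.
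\end{example}

\section{Geometric interpretation}\label{sec:geometry}

Let $\mathcal F_n$ be the variety of complete flags in $\IC^n$ and $\mathcal T$ its tangent bundle. The bundle $\bigwedge^p\mathcal T$ has an equivariant filtration whose quotients are the line bundles of weights $\Sigma S$ with $|S|=p$. Here dominant weights correspond to globally generated line bundles. By the Borel-Weil-Bott theorem,
\[
[t^p]\,m_n=\sum_q(-1)^q\big[H^q(\mathcal F_n,\textstyle\bigwedge^p\mathcal T):V(\mu_n)\big].
\]
So for $\lambda=2\delta$, Stanley's conjecture says that all equivariant Euler characteristics of polyvector fields on $\mathcal F_n$ are characters of representations.

The higher cohomology of polyvector fields on homogeneous spaces has been studied in connection with Hochschild cohomology, see \cite{BS} and \cite{HV}. The table and \eqref{eq:growth} show that it can outweigh the global sections.

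\begin{corollary}
The multiplicity of $V(\mu_{10})$ in the odd cohomology of $\bigwedge^{10}\mathcal T$ on $\mathcal F_{10}$ exceeds its multiplicity in the even cohomology by $2$. For large $n$ the multiplicity of $V(\mu_n)$ in
\[
\bigoplus_p\ \bigoplus_{q\text{ odd}}H^q(\mathcal F_n,\textstyle\bigwedge^p\mathcal T)
\]
is at least $c\,2^{n/2}$, with $c$ as in theorem~\ref{th:family}.
\end{corollary}

\end{document}
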